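\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Rup}{\overline{R}}
\newcommand{\Rlo}{\underline{R}}
\newcommand{\Eup}{\overline{E}}
\newcommand{\Elo}{\underline{E}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Lossless Data Compression at Finite Delay:\\
The Redundancy--Delay Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the least redundancy of a sequential lossless code for a
memoryless source, when each letter must be decodable once $d$ further letters
have been encoded. Shayevitz, Meron, Feder and Zamir showed that this
redundancy decays exponentially in $d$, and left the exponent open.

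The exponent is determined here for all but countably many sources. It equals
$2\log_2(1/p)$, where $p$ is the smallest letter probability, whenever some
letter probability is transcendental. For every other non-dyadic source the
decay rate is at least $\frac43\log_2(1/p)$ and strictly less than
$2\log_2(1/p)$. The value $\frac43\log_2(1/p)$ is attained, for instance by
the equiprobable ternary source. In particular, only dyadic sources admit
faster than exponential decay. The results follow from two non-asymptotic
bounds that compare codelengths with the source information string by string.
\end{abstract}

\section{Fundamental Limits}\label{sec:limits}

\subsection{Sequential codes with bounded delay}

Let $\A$ be an alphabet of $m\geq2$ letters, and write $s\preceq t$ if the
string $s$ is a prefix of $t$. A \emph{sequential encoder} is a map
$\f\colon\A^*\to\{0,1\}^*$ with $\f(s)\preceq\f(sa)$ for all $s\in\A^*$ and
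$a\in\A$. Thus $\f(s)$ consists of the bits emitted by the time $s$ has been
read, and their number is denoted by $\ell(\f(s))$. The encoder has
\emph{delay at most $d$} if, for all $s,t\in\A^*$ and $x\in\A^d$,
\begin{equation}\label{eq:delay}
\f(sx)\preceq\f(t)\quad\Longrightarrow\quad s\preceq t .
\end{equation}
An equivalent requirement is that, for distinct strings $s,s'$ of equal
length and all $x,x'\in\A^d$,
\begin{equation}\label{eq:delay2}
\text{neither of $\f(sx)$, $\f(s'x')$ is a prefix of the other.}
\end{equation}
Clearly \eqref{eq:delay} implies \eqref{eq:delay2}. If \eqref{eq:delay}
fails, then $t$ has an extension $t'$ that begins with some $s'x'$ as above.
Both $\f(sx)$ and $\f(s'x')$ are prefixes of $\f(t')$, so \eqref{eq:delay2}
fails too.\footnote{One may also require each bit to be emitted as soon as it
is determined. This does not affect the limits defined below. Replacing
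$\f(s)$ by the longest common prefix of $\{\f(sx)\colon x\in\A^{d+1}\}$ meets
that requirement and preserves both \eqref{eq:delay2} and the asymptotic rate.}

The source $X_1,X_2,\ldots$ is memoryless, with a known distribution $P$ that
is positive on $\A$. We also write $P$ for the product probability of strings
and sets of strings. The \emph{information} in a string is
$\imath(w)=\log_2(1/P(w))$, the entropy is $H=\mathbb{E}[\imath(X_1)]$, and
\begin{equation}
p=\min_aP(a),\qquad \bar p=\max_aP(a),\qquad
\Lambda=\max_a\imath(a)=\log_2\frac1p .
\end{equation}
The fundamental limits of interest are:
\begin{enumerate}
\item $\Rup(d)$: the least redundancy at delay $d$,
\begin{equation}
\Rup(d)=\inf_{\f}\ \limsup_{n\to\infty}\
\frac1n\mathbb{E}[\ell(\f(X^n))]-H,
\end{equation}
where the infimum is over all encoders of delay at most $d$.
\item $\Rlo(d)$: the same quantity with $\liminf$ in place of $\limsup$.
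\item The lower and upper \emph{redundancy--delay exponents},
\begin{equation}
\Elo=\liminf_{d\to\infty}\frac1d\log_2\frac1{\Rup(d)},\qquad
\Eup=\limsup_{d\to\infty}\frac1d\log_2\frac1{\Rlo(d)} .
\end{equation}
We have $\Elo\leq\Eup$, and we write $E$ when the two agree.
\end{enumerate}

The source is \emph{dyadic} if every $\imath(a)$ is an integer. In that case
a letter-by-letter prefix code has zero delay and zero redundancy. We call
the source \emph{algebraic} if every $P(a)$ is an algebraic number, and
\emph{transcendental} otherwise. There are only countably many algebraic
sources.

\subsection{Existing asymptotic results}

For codes that restart after each block or phrase, the redundancy typically
decays polynomially. Huffman codes on blocks of length $d$ have redundancy
$O(1/d)$; see \cite{szpankowski} for precise asymptotics. Khodak
\cite{khodak} constructed variable-to-variable codes with redundancy
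$O(d^{-5/3})$, where $d$ is now the average phrase length; see also
\cite{bds}.

The limits defined above were introduced by Shayevitz, Meron, Feder and Zamir
\cite{smfz}. Using a modified arithmetic code, they proved that the exponent
is at least the R\'enyi entropy of order two,
\begin{equation}\label{eq:oldlower}
\Elo\geq H_2=-\log_2\sum_aP(a)^2 .
\end{equation}
They also proved that, for Lebesgue-almost every $P$,
\begin{equation}\label{eq:oldupper}
\Eup\leq8\log_2\frac mp .
\end{equation}
Two problems were left open in \cite{smfz}. The first is to close the gap
between \eqref{eq:oldlower} and \eqref{eq:oldupper}. The second is to decide
whether the null set excluded from the converse can be reduced to the dyadic
sources. We are not aware of any later improvement of either bound. Codes with
several code trees, such as those of \cite{aifv}, bound the decoding delay in
code bits, which is a different constraint.

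\subsection{Outline of main new results}

We settle the second problem, and we settle the first outside a countable set
of sources. Theorems~\ref{thm:lower}--\ref{thm:strict} combine to give the
following.

\begin{quote}
\emph{The redundancy--delay exponent:} Every non-dyadic source satisfies
\begin{equation}\label{eq:summary}
\tfrac43\Lambda\leq\Elo\leq\Eup\leq2\Lambda .
\end{equation}
If it is transcendental, then $E=2\Lambda$. If it is algebraic, then
$\Eup<2\Lambda$. If all the ratios $P(a)/p$ are integers, then
$E=\frac43\Lambda$.
\end{quote}

Since $H_2\leq\log_2m\leq\Lambda$, both ends of \eqref{eq:summary} strictly
improve the earlier bounds for every such source. For the remaining algebraic
sources we do not determine the exponent, nor whether $\Elo=\Eup$.

\medskip
\begin{example}
For coin flips with bias $1/\pi$, the right sides of \eqref{eq:oldlower} and
\eqref{eq:oldupper} are about $0.82$ and $21.2$, and the exponent is
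$2\log_2\pi\approx3.30$. For bias $1/3$ the exponent is
$\frac43\log_23\approx2.11$. Along transcendental biases tending to $1/3$, it
tends to $2\log_23\approx3.17$.
\end{example}
\medskip

A related idea appears in the finite-blocklength analysis of Kontoyiannis
and Verd\'u \cite{kv}, which does not consider delay. There, codelength and
information are compared for individual strings. The optimal code gives its
longest codewords to the least likely strings, so that no codelength exceeds
the information. A Kraft-type sum, in the manner of Barron \cite{barron},
limits the deviations in the other direction.

We make a similar comparison for the $d$ letters that a delayed encoder sees in
advance. They carry at most $d\Lambda$ bits of information, so an efficient
encoder works with at most about $d\Lambda$ bits of precision. Rounding has a
quadratic cost, as it does in \cite{khodak}, and this accounts for the value
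$2\Lambda$. To reach that precision, our code reserves its longest codewords
for the least likely continuations of the source.

Section~\ref{sec:nonasymptotic} contains the two non-asymptotic bounds, and
Section~\ref{sec:general} derives \eqref{eq:summary} from them.
Sections~\ref{sec:trans} and~\ref{sec:alg} treat transcendental and algebraic
sources, respectively. The only deep result we quote is a lower bound for
linear forms in two logarithms, which is needed only in
Section~\ref{sec:alg}.

\section{Non-asymptotic Bounds}\label{sec:nonasymptotic}

We write $\KL(\alpha\|\beta)=\sum_i\alpha_i\ln(\alpha_i/\beta_i)$. For
positive probability vectors, the inequality $\ln x\leq x-1$ gives
\begin{equation}\label{eq:KL}
\sum_i\big(\sqrt{\alpha_i}-\sqrt{\beta_i}\big)^2
\leq\KL(\alpha\|\beta)\leq\sum_i\frac{(\alpha_i-\beta_i)^2}{\beta_i}.
\end{equation}
The left inequality also holds when $\sum_i\beta_i\leq1$, because
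$\KL(\alpha\|\beta)\geq2-2\sum_i\sqrt{\alpha_i\beta_i}$.

\subsection{Achievability bound}

The following quantity measures how accurately a prescribed probability can
be realized by a set of strings of length $h$:
\begin{equation}\label{eq:gap}
g_h=\sup_{p/2\leq y\leq1/2}\ \min_{F\subset\A^h}|P(F)-y| .
\end{equation}
Adding strings one at a time shows that $g_h\leq\bar p^{\,h}$. Let $c$ be the
least integer with $\bar p^{\,c}\leq p^4$, and note that $c\geq4$.

\medskip
\begin{theorem}\label{thm:ach}
Let $h,D,K$ be positive integers and put $\tau=p^h$. Suppose that
\begin{equation}\label{eq:conditions}
\tau<\tfrac14,\qquad g_h<\tfrac p2,\qquad K+1<m^h,\qquad
2\tau^{-3c-2}\leq2^K\leq\tau^{-D}.
\end{equation}
Then, for every $d\geq h(D+4c+2)$,
\begin{equation}\label{eq:ach}
\Rup(d)\leq4\,\tau^{-6c-4}\,2^{-2K}+2(K+1)^3g_h^2\,\tau^{2D}\,2^K .
\end{equation}
\end{theorem}
\medskip

The proof requires some notation and two lemmas. Group the source letters
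into \emph{blocks} from $\B=\A^h$, and let $\Omega$ be the set of infinite
source sequences. For a string $w$ and $S\subset\Omega$, write
$wS=\{wx\colon x\in S\}$ and $[w]=w\Omega$. A set has \emph{depth at most $n$}
if it is a union of cylinders $[w]$ with $w\in\B^n$. Every string of $n$
blocks has probability at least $\tau^n$, and every string of $c$ blocks has
probability at most $\tau^4$.

Our encoder keeps a \emph{state} $S\subset\Omega$, which is the set of
continuations that the decoder still regards as possible.

\medskip
\begin{lemma}\label{lem:scheme}
Let $\mathcal S$ be a family of nonempty subsets of $\Omega$ of depth at most
$D'$, with $\Omega\in\mathcal S$ and $D'\geq1$. Suppose each
$S\in\mathcal S$ is partitioned into sets $w_iS_i$ of depth at most $D'$,
where $S_i\in\mathcal S$ and $w_i$ is a nonempty string of blocks. Suppose
also that there are integers $\ell_i\geq0$ with $\sum_i2^{-\ell_i}=1$ and
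\begin{equation}\label{eq:kappa}
\KL\Big(\big(P(w_iS_i)/P(S)\big)_i\,\Big\|\,(2^{-\ell_i})_i\Big)\leq\kappa .
\end{equation}
Then $\Rup(d)\leq\kappa\log_2e$ for all $d\geq hD'$.
\end{lemma}

\begin{IEEEproof}
For each state, fix a prefix code with lengths $\ell_i$. Start in the state
$\Omega$. A \emph{move} from $S$ finds the set $w_iS_i$ that contains the
remaining source sequence, emits the $i$th codeword, removes $w_i$ from the
sequence, and passes to the state $S_i$.

Let $W_k$ be the concatenation of the strings removed in the first $k$ moves,
let $t_k\geq k$ be its length in blocks, and let $S^{(k)}$ be the state
reached. By induction, the sequences that share these $k$ moves form exactly
the set $W_kS^{(k)}$. Move $k+1$ is determined by the first $t_k+D'$ blocks.
We may therefore define $\f(s)$ by concatenating the codewords of all moves
$k+1$ with $h(t_k+D')\leq|s|$. This is a sequential encoder.

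Suppose $x\in\A^d$ and $\f(sx)$ comprises $k$ moves. Then
$h(t_k+D')>|s|+d$, so $ht_k>|s|$ and $s\preceq W_k$. Hence, for $s,s',x,x'$ as
in \eqref{eq:delay2}, neither list of moves is an initial segment of the
other. At their first difference, the two lists use distinct words of the
same prefix code. This proves \eqref{eq:delay2}.

Let $I_k$ be minus the binary logarithm of the conditional probability of
move $k$ given the earlier moves. Given those moves, the remaining sequence
has law $P(\cdot\,|\,S^{(k-1)})$. By \eqref{eq:kappa}, the $k$th codelength
minus $I_k$ therefore has conditional mean at most $\kappa\log_2e$. The number
$M\leq n$ of moves in $\f(X^n)$ is a stopping time for the sequence of moves.
Also $[X^n]\subset W_MS^{(M)}$, so that
\begin{equation}
\sum_{k\leq M}I_k=\log_2\frac1{P(W_MS^{(M)})}\leq\imath(X^n).
\end{equation}
Consequently $\mathbb{E}[\ell(\f(X^n))]\leq nH+n\kappa\log_2e$.
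\end{IEEEproof}
\medskip

We need states that can be cut very accurately into states of the same kind.
Let $a_*$ be a letter of probability $p$, and let $\rho=a_*^h\in\B$, so that
$P(\rho)=\tau$. For $j\geq0$, define the \emph{layer}
$Y_j=[\rho^j]\setminus[\rho^{j+1}]$, which has probability $\tau^j(1-\tau)$.

\medskip
\begin{definition}
A \emph{comb} is a nonempty set $T\subset\Omega$ of finite depth such that,
for every $j\geq0$:
\begin{enumerate}
\item $T\cap Y_j$ has depth at most $j+c$;
\item if $T$ meets $[\rho^j]$, then $T$ meets $Y_j$.
\end{enumerate}
\end{definition}
\medskip

The set $\Omega$ is a comb. If a comb $T$ meets $[\rho^j]$, then
$T\cap[\rho^j]=\rho^jT'$ for another comb $T'$.

\medskip
\begin{lemma}\label{lem:carve}
Assume \eqref{eq:conditions}. Let $n\leq K+1$, and let $t_1,\ldots,t_n$ sum to
one, with $t_1\geq\frac14$ and $t_i\geq\tau^D$ for $i\geq2$. Then $\Omega$ has
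a partition into sets $G_i=\rho^{j_i}T_i$, $1\leq i\leq n$, of depth at most
$D+c$, where each $T_i$ is a comb, $j_1=0$, and
\begin{equation}\label{eq:carve}
|P(G_i)-t_i|\leq g_h\tau^D,\qquad i\geq2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
We build $G_2,\ldots,G_n$ layer by layer, and give everything else to $G_1$.
The \emph{deficit} of $G_i$ is $t_i$ minus the probability assigned to it so
far.

For $j=0,\ldots,D-1$, split $Y_j$ into cylinders of $j+c$ blocks. Each has
probability at most $\tau^{j+4}$. For $i=2,\ldots,n$ in turn, assign unused
cylinders to $G_i$ for as long as its deficit exceeds $2\tau^{j+3}$.

Deficits remain positive, so the probability assigned from $Y_j$ is at most
the total deficit on entering that layer. For $j=0$, this total is at most
$\frac34<1-\tau$. For $j\geq1$, since $n\tau<(mp)^h\leq1$, it is at most
\[
2n\tau^{j+2}<2\tau^{j+1}<\tau^j(1-\tau).
\]
Thus no layer is exhausted, and $G_1$ meets each of these layers.

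If $G_i$ receives a cylinder from $Y_j$, it leaves that layer with a deficit
greater than
\[
2\tau^{j+3}-\tau^{j+4}>\tau^{j+3}>2\tau^{j+4}.
\]
It then receives a cylinder from every later layer up to $Y_{D-1}$. Since
$t_i>2\tau^{D+2}$, each $G_i$ does receive a cylinder from some layer. Its
deficit $y_i$ after layer $Y_{D-1}$ therefore lies in
$(\tau^{D+2},2\tau^{D+2}]$.

The last correction is made in $Y_D$. Choose distinct blocks
$b_2,\ldots,b_n$, all different from $\rho$. The number
$y=y_i/P(\rho^Db_i)$ lies in $(\tau^2,2\tau]$, so there is an integer
$0\leq k<2h$ with $yp^{-k}\in(p/2,1/2]$. Choose $F\subset\A^h$ with
$|P(F)-yp^{-k}|\leq g_h$. This set is nonempty because $g_h<p/2$. Add to $G_i$
the cylinders $[\rho^Db_ia_*^kx]$, $x\in F$. Their union has depth at most
$D+4\leq D+c$, and \eqref{eq:carve} now holds.

For $i\geq2$, the set $G_i$ is contained in consecutive layers
$Y_{j_i},\ldots,Y_D$ and meets each of them, so it has the required form. As
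$n<m^h$, some block other than $\rho,b_2,\ldots,b_n$ exists, and $G_1$ meets
$Y_D$. It also contains $[\rho^{D+1}]$. Hence $G_1$ is a comb.
\end{IEEEproof}
\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
Put $D'=D+4c+2$ and $\sigma=\tau^{3c+2}$. Let $\mathcal S$ consist of the
disjoint unions of one or two sets $zT$, where $z$ is a string of at most
$c+1$ blocks, $T$ is a comb, and $zT$ has depth at most $D'$. We construct the
partition required by Lemma~\ref{lem:scheme} for a given $S\in\mathcal S$.

\emph{Step 1: A coarse partition.} Treat each constituent $zT$ of $S$
separately. Suppose first that $T$ meets $[\rho^{c+2}]$, and write
$T\cap[\rho^{c+2}]=\rho^{c+2}T'$. Then $T$ meets $Y_1$, so it contains a
cylinder $[\rho v]$, where $v\in\B^c$ does not begin with $\rho$. We form the
\emph{special part}
\begin{equation}\label{eq:special}
V=[w]\cup z\rho^{c+2}T',\qquad w=z\rho v .
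\end{equation}
If $T$ does not meet $[\rho^{c+2}]$, no special part is formed. In both cases,
what remains of $zT$ has depth at most $3c+2$. Cut it into \emph{ordinary
parts} $V=[w]$ with $w\in\B^{3c+2}$.

Every part $V$ contains its cylinder $[w]$, where $w$ has at most $3c+2$
blocks. Since $P(\rho v)\geq\tau^{c+1}$, every part satisfies
\begin{equation}\label{eq:part}
\sigma\leq P(w)\leq P(V)\leq(1+\tau)P(w).
\end{equation}
In particular, there are at most $1/\sigma$ parts.

\emph{Step 2: Rounding.} Let $q_V=P(V)/P(S)\geq\sigma$. Round each $2^Kq_V$ up
or down to an integer $N_V$, in such a way that $\sum_VN_V=2^K$. By
\eqref{eq:conditions} we have $N_V2^{-K}\geq\sigma/2$, so \eqref{eq:KL} gives
\begin{equation}\label{eq:cost1}
\KL\big((q_V)\,\big\|\,(N_V2^{-K})\big)\leq2\sigma^{-2}2^{-2K}.
\end{equation}

\emph{Step 3: A fine partition.} Fix a part $V$, and write
$N_V=2^{e_1}+\cdots+2^{e_n}$ with $e_1>\cdots>e_n\geq0$. Then $n\leq K+1$. Set
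\[
t_i=\frac{P(V)}{P(w)}\,\frac{2^{e_i}}{N_V}\quad(i\geq2),
\qquad t_1=1-\sum_{i\geq2}t_i .
\]
For $i\geq2$ we have $t_i\geq2^{-K}\geq\tau^D$. Since $2^{e_1}>N_V/2$,
\eqref{eq:part} gives $t_1\geq1-(1+\tau)/2\geq\frac14$. With the sets $G_i$ of
Lemma~\ref{lem:carve}, partition $V$ into
\[
V_1=wG_1\cup(V\setminus[w]),\qquad V_i=wG_i\quad(i\geq2).
\]
Give $V_i$ the codelength $K-e_i$. The Kraft sum over all $V$ and $i$ is
$\sum_VN_V2^{-K}=1$.

By \eqref{eq:carve}, $P(V_i)/P(V)$ differs from $2^{e_i}/N_V$ by at most
$g_h\tau^D$ for $i\geq2$, and hence by at most $ng_h\tau^D$ for $i=1$. As
$2^{e_i}/N_V\geq2^{-K}$, \eqref{eq:KL} gives
\begin{equation}\label{eq:cost2}
\KL\big((P(V_i)/P(V))_i\,\big\|\,(2^{e_i}/N_V)_i\big)
\leq(K+1)^3g_h^2\tau^{2D}2^K .
\end{equation}

\emph{Step 4: The new states.} Every $V_i$ has depth at most $D'$. Indeed,
$wG_i$ has depth at most $(3c+2)+(D+c)$, and the second set in
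\eqref{eq:special} is $zT\cap[z\rho^{c+2}]$.

If $V$ is ordinary or $i\geq2$, then $V_i=(w\rho^{j_i})T_i$, where
$w\rho^{j_i}$ is nonempty and $T_i\in\mathcal S$. If $V$ is special, then
\[
V_1=(z\rho)\big(vT_1\cup\rho^{c+1}T'\big).
\]
The union is disjoint, because $v$ does not begin with $\rho$. Its two
prefixes have at most $c+1$ blocks, and both constituents have depth at most
$D'$. It therefore belongs to $\mathcal S$.

By the chain rule for relative entropy, \eqref{eq:kappa} holds with $\kappa$
equal to the sum of the right sides of \eqref{eq:cost1} and \eqref{eq:cost2}.
Lemma~\ref{lem:scheme} and $\log_2e<2$ now give \eqref{eq:ach}.
\end{IEEEproof}

\subsection{Converse bound}

Fix an encoder $\f$ of delay at most $d$, where $d\geq1$. As in \cite{smfz},
we represent it by unions of intervals and express its redundancy through
relative entropies. For a binary string $b$, let $I(b)\subset[0,1)$ be the
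associated half-open dyadic interval of length $2^{-\ell(b)}$. Define
\begin{equation}
U(s)=\bigcup_{x\in\A^d}I(\f(sx)),
\end{equation}
and let $u(s)>0$ be the Lebesgue measure of $U(s)$. Then
\begin{equation}\label{eq:nest}
I(\f(sx))\subset U(s)\subset I(\f(s)),\qquad x\in\A^d .
\end{equation}
The sets $U(sa)$, $a\in\A$, are contained in $U(s)$, and they are disjoint by
\eqref{eq:delay2}. Thus the numbers $Q_s(w)=u(sw)/u(s)$ satisfy the Kraft-type
inequality $\sum_{w\in\A^n}Q_s(w)\leq1$, and
\begin{equation}
\Delta_n(s)=\sum_{w\in\A^n}P(w)\ln\frac{P(w)}{Q_s(w)}\geq0 .
\end{equation}
The chain rule reads
\begin{equation}\label{eq:chain}
\Delta_{n+n'}(s)=\Delta_n(s)+\sum_{w\in\A^n}P(w)\Delta_{n'}(sw),
\end{equation}
and it shows that $\Delta_n(s)$ is nondecreasing in $n$.

\medskip
\begin{lemma}\label{lem:start}
We have $\Rlo(d)\geq0$. If $R>\Rlo(d)$, there is an encoder of delay at most
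$d$ such that, for each $L\geq1$, some string $s$ satisfies
$\Delta_L(s)\leq LR$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:nest} and $u(\varnothing)\leq1$,
\begin{equation}\label{eq:rate}
0\leq\Delta_n(\varnothing)\leq
\big(\mathbb{E}[\ell(\f(X^{n+d}))]-nH\big)\ln2 ,
\end{equation}
which gives the first claim. Choose $\f$ with
$\liminf_n\frac1n\mathbb{E}[\ell(\f(X^n))]<H+R$. If $\Delta_L(s)>LR$ for all
$s$, then \eqref{eq:chain} gives $\Delta_n(\varnothing)\geq(n-L)R$ for all
$n$. This contradicts \eqref{eq:rate}.
\end{IEEEproof}
\medskip

The next result turns small redundancy into a statement about integers.

\medskip
\begin{theorem}\label{thm:conv}
Fix a letter $a_0$ and put $\theta=P(a_0)$. There is a constant $c_0$,
depending only on $P$, with the following property. For an integer
$J\geq\max\{d,2\}$ and $R>0$, let
\[
L=3J^2+m,\qquad\delta=J^{c_0}\sqrt R,\qquad
\lambda_J=\prod_aP(a)^{\lceil J^2P(a)\rceil}.
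\]
Suppose that $\Delta_L(s)\leq LR$ and $\delta\leq p^{d/2}$, and put
$\lambda=u(s)\lambda_J$. Then, for each $j=0,\ldots,J$, there are a positive
integer $N_j$, an integer $k_j$ and a nonempty set $F_j\subset\A^d$ such that
\begin{align}
N_jp^d\leq N_jP(F_j)&\leq2,\label{eq:c1}\\
\Big|\ln\frac{N_j2^{-k_j}}{\lambda\theta^j}\Big|&\leq\delta,\label{eq:c2}\\
\big|\ln\big(N_jP(F_j)\big)\big|&\leq\delta\sqrt{N_j}.\label{eq:c3}
\end{align}
\end{theorem}

\begin{IEEEproof}
Let $\mathcal T_j$ be the type class of strings with
$\lceil J^2P(a)\rceil$ copies of each letter $a$, together with $j$ further
copies of $a_0$. Each of these strings has probability $\lambda_J\theta^j$.
Their common length $n_j$ lies between $J^2$ and $J^2+m+J$, so $n_j+d\leq L$.

Each letter count differs from $n_jP(a)$ by at most $2(J+m)$. By
\eqref{eq:KL}, the type $\hat P_j$ therefore satisfies
$n_j\KL(\hat P_j\|P)=O(1)$, uniformly in $j$ and $J$. The standard bound
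$P(\mathcal T_j)\geq(n_j+1)^{-m}e^{-n_j\KL(\hat P_j\|P)}$
\cite[Ch.~11]{ct} lets us choose $c_0$ so that
$L/P(\mathcal T_j)\leq J^{2c_0}/16$ for all $J\geq2$ and $j\leq J$.

By \eqref{eq:KL} and \eqref{eq:chain},
\[
\sum_{w\in\A^{n_j}}P(w)
\bigg[\Big(\sqrt{Q_s(w)/P(w)}-1\Big)^2+\Delta_d(sw)\bigg]
\leq\Delta_{n_j+d}(s)\leq LR .
\]
Hence the bracket is at most $\delta^2/16$ for some $w\in\mathcal T_j$. For
the string $t=sw$, this means that
\begin{equation}\label{eq:goodword}
\bigg|\sqrt{\frac{u(t)}{\lambda\theta^j}}-1\bigg|\leq\frac\delta4,
\qquad\Delta_d(t)\leq\frac{\delta^2}{16}.
\end{equation}

Call the maximal intervals among $I(\f(tx))$, $x\in\A^d$, the \emph{cells}.
They partition $U(t)$. Correspondingly, the nonempty sets
$F(C)=\{x\colon I(\f(tx))\subset C\}$ partition $\A^d$. The disjoint sets
$U(tx)$, $x\in F(C)$, all lie in $C$, so
$\sum_{x\in F(C)}Q_t(x)\leq|C|/u(t)$. The log-sum inequality and
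\eqref{eq:KL} then give
\begin{equation}\label{eq:cells}
\sum_C\Big(\sqrt{P(F(C))}-\sqrt{|C|/u(t)}\Big)^2
\leq\Delta_d(t)\leq\frac{\delta^2}{16}.
\end{equation}

Let $C$ be a shortest cell, write $|C|=2^{-k_j}$, and put $F_j=F(C)$. All cell
lengths are multiples of $2^{-k_j}$, so $u(t)=N_j2^{-k_j}$ for a positive
integer $N_j$. Since $P(F_j)\geq p^d\geq\delta^2$, \eqref{eq:cells} gives
\[
\big|\sqrt{P(F_j)}-N_j^{-1/2}\big|\leq\frac\delta4\leq\frac14\sqrt{P(F_j)} .
\]
It follows that $N_jP(F_j)\leq16/9$, which proves \eqref{eq:c1}. It also
follows that
\[
\big|\sqrt{N_jP(F_j)}-1\big|\leq\frac{\delta\sqrt{N_j}}4\leq\frac13 .
\]
Finally, $|\ln x^2|\leq4|x-1|$ whenever $|x-1|\leq\frac12$. Applying this to
\eqref{eq:goodword} and to the last display gives \eqref{eq:c2} and
\eqref{eq:c3}.
\end{IEEEproof}
\medskip

Inequality \eqref{eq:c1} is the sequential counterpart of the pointwise bound
of codelength by information in \cite{kv}. The precision $\log_2N_j$ exceeds
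the information of the event $F_j$ by at most one bit, and so it is at most
$d\Lambda+1$.

\section{The Exponent of a General Source}\label{sec:general}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Every source satisfies $\Elo\geq\frac43\Lambda$.
\end{theorem}

\begin{IEEEproof}
Fix $D\geq6c+6$, and put $h=\lfloor d/(D+4c+2)\rfloor$ and
$K=\lfloor\frac23Dh\Lambda\rfloor$. Then \eqref{eq:conditions} holds for large
$d$, and $2^K$ is within a factor of two of $\tau^{-2D/3}$. Using only
$g_h\leq1$, Theorem~\ref{thm:ach} gives $\Rup(d)=O(h^3\tau^{4D/3-6c-4})$.
Therefore
\[
\Elo\geq\Lambda\,\frac{4D/3-6c-4}{D+4c+2},
\]
and we let $D\to\infty$.
\end{IEEEproof}

\subsection{Upper bound}

Every non-dyadic source has a letter with irrational information. To see this,
suppose that $P(a)=2^{e_a+i_a/n}$ for all $a$, with integers $e_a$ and
$0\leq i_a<n$. Since $x^n-2$ is irreducible, the numbers $2^{i/n}$,
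$0\leq i<n$, are linearly independent over $\mathbb Q$. All terms in
$\sum_aP(a)=1$ are positive, so every $i_a$ is zero and the source is dyadic.

For a non-dyadic source, we always apply Theorem~\ref{thm:conv} to a letter
$a_0$ for which $\log_2\theta$ is irrational.

\medskip
\begin{definition}
A number $x>0$ is \emph{$(N,\delta)$-representable} if
$|\ln(N'2^k/x)|\leq\delta$ for some integer $k$ and some positive integer
$N'\leq N$.
\end{definition}
\medskip

This property is unaffected by multiplying $x$ by a power of two. Write
$\|x\|$ for the distance from $x$ to the nearest integer. If $x$ is
$(N,\delta)$-representable, with $x\geq2N$ and $\delta\leq\frac12$, then
\begin{equation}\label{eq:nearint}
\|x\|\leq2\delta x .
\end{equation}
Indeed, $N'2^k\geq xe^{-1/2}>N'$, so $N'2^k$ is an integer.

By \eqref{eq:c1} and \eqref{eq:c2}, a good code yields a long geometric
progression of representable numbers. The next lemma limits the accuracy of
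such a progression. Taking integer combinations of its terms is a classical
device from the theory of Pisot numbers; see \cite{salem}.

\medskip
\begin{lemma}\label{lem:float}
Let $\log_2\theta$ be irrational and let $\gamma>0$. There are an integer
$q\geq1$ and a constant $0<c_1\leq\frac12$ such that the following holds for
all $\lambda>0$ and $N\geq1$. If $\lambda\theta^j$ is
$(N,\delta)$-representable for every integer $0\leq j\leq q\log_2(16N)$, then
$\delta\geq c_1N^{-1-\gamma}$.
\end{lemma}

\begin{IEEEproof}
We may assume that $\delta\leq\frac12$ and $2N\leq\lambda<4N$. By
irrationality, there are integers $q\geq1$ and $q'$ with
\[
\theta^q2^{q'}=1+\epsilon,\qquad0<\epsilon\leq\min\{\tfrac12,3^{-1/\gamma}\}.
\]
Let $k\geq1$ be least with $\lambda\epsilon^k\leq\frac12$. Then
$\|\lambda\epsilon^k\|>\epsilon/2$ and $\epsilon^{-(k-1)}<8N$. The second
inequality gives $k\leq\log_2(16N)$ and $3^k\leq3(8N)^\gamma$.

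Thus \eqref{eq:nearint} applies to $\lambda(1+\epsilon)^i$ for
$0\leq i\leq k$. From the identity
$\lambda\epsilon^k=\sum_i(-1)^{k-i}\binom ki\lambda(1+\epsilon)^i$ we obtain
\[
\frac\epsilon2<\|\lambda\epsilon^k\|\leq2\delta\lambda(2+\epsilon)^k
\leq24\,\delta N(8N)^\gamma ,
\]
which is the claim.
\end{IEEEproof}

\medskip
\begin{theorem}\label{thm:upper}
Every non-dyadic source satisfies $\Eup\leq2\Lambda$.
\end{theorem}

\begin{IEEEproof}
Fix $\gamma>0$, and put $J=d^2$ and $N=2p^{-d}$. For large $d$ we have
$J\geq q\log_2(16N)$. Take any $R>\Rlo(d)$, and let $\delta=J^{c_0}\sqrt R$.

If $\delta\leq p^{d/2}$, then Lemma~\ref{lem:start} and Theorem~\ref{thm:conv}
provide $\lambda$ such that $\lambda\theta^j$ is $(N,\delta)$-representable
for all $j\leq J$. Lemma~\ref{lem:float} gives $\delta\geq c_1N^{-1-\gamma}$.
This inequality is trivial if $\delta>p^{d/2}$. Hence
\begin{equation}
\Rlo(d)\geq c_1^2\,d^{-4c_0}\,(p^d/2)^{2+2\gamma}
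\end{equation}
for all large $d$, and $\gamma$ was arbitrary.
\end{IEEEproof}

\section{Exact Exponent for Transcendental Sources}\label{sec:trans}

The loss in Theorem~\ref{thm:lower} comes from the second term in
\eqref{eq:ach}. For a transcendental source this term is negligible, because
$g_h$ decays faster than any exponential.

\medskip
\begin{lemma}\label{lem:trans}
For a transcendental source, $g_h^{1/h}\to0$ as $h\to\infty$.
\end{lemma}

\begin{IEEEproof}
Let $b$ be a most likely letter. If all the ratios $P(a)/P(b)$ were algebraic,
so would be their sum $1/P(b)$, and hence every $P(a)$. So there is a letter
$a$ for which $\omega=P(a)/P(b)\in(0,1)$ is transcendental.

\emph{Step 1: Reduction to polynomials.} Fix $0<\alpha\leq\omega/8$ with
$2^\alpha\bar p<1$. For large $h$, put $k=\lfloor\alpha h\rfloor$ and
$M=\lfloor(2/\omega)^k\rfloor$. For $0\leq i\leq k$, the number of strings
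with $k+i$ letters $a$ and $h-k-i$ letters $b$ is
\[
\binom h{k+i}\geq\Big(\frac h{2k}\Big)^k\geq\Big(\frac4\omega\Big)^k\geq2M .
\]
Reserve $2M$ of them for each $i$. Each has probability $\mu\omega^i$, where
$\mu=\bar p^{\,h}\omega^k$. The total reserved probability is at most
$2(k+1)2^k\bar p^{\,h}$, which tends to zero.

Let $y\in[p/2,1/2]$. Form a set $F$ by taking $M$ reserved strings for each
$i$, and then adding unreserved strings until the next one would make $P(F)$
exceed $y$. For large $h$, this gives
\[
y-P(F)=\mu z,\qquad0\leq z<\omega^{-k}.
\]
By adding or removing reserved strings, we can change $P(F)$ by
$\mu\psi(\omega)$, where $\psi$ is any integer polynomial of degree at most
$k$ with coefficients in $[-M,M]$. It remains to approximate $z$ by such a
value $\psi(\omega)$.

\emph{Step 2: Expansion in a very small base.} Fix a large integer $L$. There
are $2^{L^2}$ polynomials of degree less than $L$ with coefficients in
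$\{0,\ldots,2^L-1\}$, and their values at $\omega$ lie in
$[0,2^L/(1-\omega)]$. These values are distinct, since $\omega$ is
transcendental. Subtracting the two closest ones gives an integer polynomial
$\varphi$ of degree less than $L$ such that
\[
0<v:=\varphi(\omega)\leq2^{-L^2/2}.
\]
The absolute values of its coefficients sum to at most $L2^L\leq4^L$.

Let $n=\lfloor k/(4L)\rfloor$. The greedy expansion of $z$ in powers of $v$
gives integers $0\leq z_0\leq\omega^{-k}$ and $0\leq z_i\leq1/v$,
$1\leq i\leq n$, with
\[
0\leq z-\sum_{i=0}^nz_iv^i<v^n .
\]
The polynomial $\psi=\sum_iz_i\varphi^i$ has degree at most $nL\leq k$. Its
coefficients are bounded in absolute value by $\omega^{-k}+n2^{k/2}/v$. Since
$v$ does not depend on $h$, this is at most $M$ for large $h$.

Thus $g_h\leq\mu v^n\leq2^{-nL^2/2}$ for large $h$, and so
$\limsup_hg_h^{1/h}\leq2^{-\alpha L/8}$. As $\alpha$ does not depend on $L$,
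the lemma follows.
\end{IEEEproof}

\medskip
\begin{theorem}\label{thm:trans}
Every transcendental source satisfies $\Elo=\Eup=2\Lambda$. That is, both
$\Rup(d)$ and $\Rlo(d)$ equal $p^{2d+o(d)}$.
\end{theorem}

\begin{IEEEproof}
Such a source is not dyadic, so Theorem~\ref{thm:upper} gives
$\Eup\leq2\Lambda$. Fix $D\geq6c+6$, and put $h=\lfloor d/(D+4c+2)\rfloor$ and
$K=\lfloor Dh\Lambda\rfloor$. For large $d$, \eqref{eq:conditions} holds, and
Lemma~\ref{lem:trans} gives $g_h\leq\tau^D$. Theorem~\ref{thm:ach} then yields
$\Rup(d)=O(h^3\tau^{2D-6c-4})$. Therefore
\[
\Elo\geq\Lambda\,\frac{2D-6c-4}{D+4c+2},
\]
and we let $D\to\infty$.
\end{IEEEproof}

\section{Algebraic Sources}\label{sec:alg}

So far we have not used \eqref{eq:c3}, which says that the relative length of
the shortest cell must closely match the probability of a set of strings. For
an algebraic source, small sets have few possible probabilities, and this
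lowers the exponent.

Throughout this section the source is algebraic and non-dyadic. We use the
following consequence of the Baker--Fel'dman lower bound for linear forms in
logarithms \cite[Theorem~3.1]{baker}. If $\theta>0$ is algebraic and
$\log_2\theta$ is irrational, then there is a constant $C_0>0$ such that
\begin{equation}\label{eq:baker}
\|j\log_2\theta\|\geq(2j)^{-C_0},\qquad j=1,2,\ldots.
\end{equation}

\subsection{Exact exponent for integer probability ratios}

We need a version of Lemma~\ref{lem:float} in which only a fraction of the
terms are representable.

\medskip
\begin{lemma}\label{lem:density}
Fix $B,\gamma>0$ and an integer $r\geq1$. For all large $d$, there is a
nonempty set $\mathcal J$ of integers in $[0,2^{2\sqrt d}]$ with the following
property. For every $\lambda>0$ and $1\leq N\leq2^{Bd}$, the number
$\lambda\theta^j$ is $(N,2^{-\gamma d}/N)$-representable for fewer than
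$|\mathcal J|/r$ indices $j\in\mathcal J$. The same is true of
$\lambda\theta^{-j}$.
\end{lemma}

\begin{IEEEproof}
By Dirichlet's approximation theorem, there is an integer
$1\leq q\leq\lceil2^{\sqrt d}\rceil$ with
$\|q\log_2\theta\|\leq2^{-\sqrt d}$. For either sign, $\theta^{\pm q}$ is then
a power of two times $e^\epsilon$, where by \eqref{eq:baker},
\begin{equation}\label{eq:eps}
2^{-O(\sqrt d)}\leq|\epsilon|\leq2^{-\sqrt d}.
\end{equation}
Put $k_0=\lceil(B+1)\sqrt d\rceil$, $n=r(k_0+1)$ and
$\mathcal J=\{0,q,\ldots,(n-1)q\}$. Note that $n!=2^{o(d)}$.

We may assume that $4N\leq\lambda<8N$. For large $d$, the function
$G(t)=\lambda e^{\epsilon t}$ lies between $\lambda/2$ and $2\lambda$ on
$[0,n]$. Call $i\in\{0,\ldots,n-1\}$ \emph{good} if $G(i)$ is
$(N,2^{-\gamma d}/N)$-representable. By \eqref{eq:nearint}, a good $i$
satisfies $\|G(i)\|\leq32\cdot2^{-\gamma d}$.

Let $A_k=n!\,\lambda|\epsilon|^k/k!$. We have $A_0>\frac14$, and
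$A_{k_0}\leq8\,n!\,2^{-d}\leq\frac14$ for large $d$. The least $k$ with
$A_k\leq\frac14$ therefore satisfies $1\leq k\leq k_0$ and
$A_k>|\epsilon|/(4k)$.

Suppose that $i_0,\ldots,i_k$ are distinct good indices. The mean value
theorem for divided differences gives $\xi\in[0,n]$ with
\[
\Sigma:=\sum_{l=0}^k\frac{n!}{\prod_{l'\neq l}(i_l-i_{l'})}\,G(i_l)
=\frac{n!}{k!}\,G^{(k)}(\xi).
\]
The right side shows that $|\epsilon|/(8k)<|\Sigma|\leq\frac12$. By
\eqref{eq:eps}, $\|\Sigma\|\geq2^{-O(\sqrt d)}$.

On the other hand, each product in the denominators divides
$i_l!\,(n-1-i_l)!$, and hence divides $n!$. The weights in $\Sigma$ are thus
integers of absolute value at most $n!$, and
\[
\|\Sigma\|\leq32(k+1)\,n!\,2^{-\gamma d}=2^{-\gamma d+o(d)} .
\]
Both estimates are uniform in $\lambda$ and $N$, and they conflict for large
$d$. So there are at most $k_0<n/r$ good indices.
\end{IEEEproof}

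\medskip
\begin{theorem}\label{thm:integer}
If the source is not dyadic and all the ratios $P(a)/p$ are integers, then
$\Elo=\Eup=\frac43\Lambda$. In particular, the equiprobable source on $m$
letters has exponent $\frac43\log_2m$ unless $m$ is a power of two.
\end{theorem}

\begin{IEEEproof}
Summing the ratios shows that $1/p$ is an integer, so $P$ is rational. By
Theorem~\ref{thm:lower}, it suffices to rule out $\Eup>\frac43\Lambda$. In
that case there are $\gamma>0$ and arbitrarily large $d$ with
\[
\Rlo(d)<R:=2^{-(4\Lambda/3+8\gamma)d}.
\]
Apply Lemma~\ref{lem:start} and Theorem~\ref{thm:conv} with
$J=\lfloor2^{2\sqrt d}\rfloor$. This is permitted for large $d$, since
\[
\delta\leq2^{-(2\Lambda/3+3\gamma)d}\leq p^{d/2}.
\]

Put $N_*=2^{2\Lambda d/3}$ and $r=\lceil\Lambda/\gamma\rceil+2$. Give the
index $j$ color $0$ if $N_j\leq N_*$, and color $t\geq1$ if
\[
N_*2^{(t-1)\gamma d}<N_j\leq N_*2^{t\gamma d}.
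\]
By \eqref{eq:c1}, only the colors $0,\ldots,r-1$ occur when $d$ is large.

If $j$ has color $0$, then \eqref{eq:c2} shows that $\lambda\theta^j$ is
$(N_*,2^{-\gamma d}/N_*)$-representable.

Suppose that $j$ has color $t\geq1$. By hypothesis, $P(F_j)=M_jp^d$ for a
positive integer $M_j$, and \eqref{eq:c1} gives
\[
M_j\leq M^{(t)}:=2\cdot2^{(\Lambda/3-(t-1)\gamma)d}.
\]
By \eqref{eq:c2} and \eqref{eq:c3}, the natural logarithms of
$(\lambda p^d)^{-1}\theta^{-j}$ and $M_j2^{k_j}$ differ by at most
$2\delta\sqrt{N_j}$. Moreover,
\[
M^{(t)}\cdot2\delta\sqrt{N_j}\leq4\cdot2^{-(2+t/2)\gamma d}\leq2^{-\gamma d}
\]
for large $d$. Hence $(\lambda p^d)^{-1}\theta^{-j}$ is
$(M^{(t)},2^{-\gamma d}/M^{(t)})$-representable.

By Lemma~\ref{lem:density} with $B=\Lambda+1$, each of the $r$ colors occurs
on fewer than $|\mathcal J|/r$ elements of $\mathcal J$. This is impossible.
\end{IEEEproof}

\subsection{A strict gap for all algebraic sources}

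The last result shows that transcendence is also necessary in
Theorem~\ref{thm:trans}.

\medskip
\begin{theorem}\label{thm:strict}
Every non-dyadic algebraic source satisfies $\Eup<2\Lambda$.
\end{theorem}

\begin{IEEEproof}
Suppose that $\Eup\geq2\Lambda$. Put $\beta=\Lambda/(8C_0+8)$, and let
$0<\gamma<\Lambda/8$ be a constant to be chosen at the end. There are
arbitrarily large $d$ with $\Rlo(d)<R:=2^{-(2\Lambda-\gamma)d}$. All estimates
below are for such $d$, taken large enough. Fix the encoder given by
Lemma~\ref{lem:start}, and put
\[
J=d^2,\qquad L=3J^2+m,\qquad W=\lceil2^{\beta d}\rceil\geq L .
\]
Call a string $s$ \emph{efficient} if $\Delta_L(s)\leq8LR$.

\emph{Step 1: Efficient strings nearly determine $u(s)$.} Let $s$ be
efficient, and apply Theorem~\ref{thm:conv} with $8R$ in place of $R$. Then
$\delta\leq2^{-(\Lambda-\gamma)d}\leq p^{d/2}$. Put
$N=2^{(\Lambda-2\gamma)d}$. Since
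\[
(\Lambda-2\gamma)(1+\gamma/\Lambda)<\Lambda-\gamma,
\]
Lemma~\ref{lem:float}, with $\gamma/\Lambda$ in place of $\gamma$, shows that
$N_j>N$ for some $j\leq J$. For this $j$, \eqref{eq:c1} gives
$P(F_j)\leq2^{3\gamma d}p^d$. Also, by \eqref{eq:c1}--\eqref{eq:c3},
\[
\big|\ln\big(u(s)\lambda_J\theta^jP(F_j)2^{k_j}\big)\big|
\leq2\delta\sqrt{N_j}\leq3\cdot2^{-(\Lambda/2-\gamma)d}.
\]
Therefore $\log_2u(s)$ lies within $p^{d/4}$, modulo one, of the set
\[
\mathcal Z=\big\{-\log_2\big(\lambda_J\theta^jP(F)\big)\colon\
0\leq j\leq J,\ F\subset\A^d,\ 0<P(F)\leq2^{3\gamma d}p^d\big\},
\]
which does not depend on $s$.

\emph{Step 2: The set $\mathcal Z$ is small.} Put $\omega_a=P(a)/p\geq1$, and
let $\mathbb K$ be the number field generated by these ratios. A set $F$ in
the definition of $\mathcal Z$ has at most $2^{3\gamma d}$ elements. Each
element contains at most $n_0=\lfloor3\gamma d/\log_2\omega\rfloor$ letters
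$a$ with $\omega_a>1$, where $\omega$ is the least ratio exceeding one. If
there is no such ratio, take $n_0=0$.

Choose a positive integer $M$ such that every $M\omega_a$ is an algebraic
integer. Let $\Gamma\geq1$ bound the moduli of all conjugates of the
$\omega_a$. Then $M^{n_0}P(F)/p^d$ is an algebraic integer of $\mathbb K$, and
its conjugates have modulus at most $T=2^{3\gamma d}(M\Gamma)^{n_0}$. The
integers of $\mathbb K$ form a lattice under the Minkowski embedding, so only
$O(T^{[\mathbb K:\mathbb Q]})$ of them have this property. Hence
\begin{equation}\label{eq:Zsize}
|\mathcal Z|\leq2^{C_1\gamma d},
\end{equation}
where $C_1$ depends only on $P$.

\emph{Step 3: The information concentrates modulo one.} By
Lemma~\ref{lem:start}, there is a string $s$ with $\Delta_{W+L}(s)\leq2WR$.
Let $\nu$ be uniform on $\{0,\ldots,W-1\}$ and independent of the source. By
\eqref{eq:chain},
\[
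\mathbb{E}[\Delta_L(sX^\nu)]
=\frac1W\sum_{n<W}\big(\Delta_{n+L}(s)-\Delta_n(s)\big)
\leq\frac LW\Delta_{W+L}(s)\leq2LR .
\]
So $sX^\nu$ is efficient with probability at least $\frac34$. Next,
\eqref{eq:KL} gives
\[
\mathbb{E}\Big[\Big(\sqrt{Q_s(X^\nu)/P(X^\nu)}-1\Big)^2\Big]\leq2WR .
\]
By Markov's inequality, with probability at least $\frac34$,
\[
\big|\log_2u(sX^\nu)-\log_2u(s)+\imath(X^\nu)\big|
\leq6\sqrt{8WR}\leq p^{d/4}.
\]
Together with Step~1, this shows that, with probability at least $\frac12$,
the value of $\imath(X^\nu)$ modulo one lies in a fixed union of at most
$|\mathcal Z|$ arcs of length $4p^{d/4}$.

\emph{Step 4: Each arc has small probability.} The choice of $\beta$ gives
$4p^{d/4}<(2W)^{-C_0}$. Fix an arc. Suppose that deleting the letters $a_0$
from $X^\nu$ leaves a given string $y$ of length $k$. By \eqref{eq:baker}, at
most one number $j<W$ of deleted letters places $\imath(X^\nu)$ in the arc.
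The probability of this pair $(y,j)$ is at most
\[
\frac1W\binom{k+j}k\theta^jP(y)
\leq\frac{C_2}{W\sqrt{k+1}}\cdot\frac{P(y)}{(1-\theta)^k}.
\]
Here we used the fact that the binomial distribution with parameters
$(n,\theta)$ has no mass larger than $C_2/\sqrt{n+1}$. The last factor sums to
one over the strings $y$ of length $k$. Summing over $k<W$, we find that the
arc has probability at most $2C_2/\sqrt W$.

Combining this with Step~3 and \eqref{eq:Zsize} gives
$\frac12\leq2C_2\,2^{(C_1\gamma-\beta/2)d}$. If $\gamma<\beta/(2C_1)$, this
fails for large $d$.
\end{IEEEproof}

\end{document}
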